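# Onset of entanglement between tunneling protons in water ice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Protons in ice are thought to tunnel in a correlated way, and a pseudo-spin study of the hexameric ring concluded that these correlations are classical. Here, we determine when this conclusion holds, for rings of any even size and for the three-dimensional crystal. Let $h$ be the tunneling amplitude and $2J$ the energy of an ionic defect. For $h\ll J$, we prove that the temperature above which the protons are fully separable is asymptotically $2J/[k_B\ln(J/h)]$ in a ring and $5J/[k_B\ln(J/h)]$ in the crystal, uniformly in system size. For a fixed ring we also obtain the next two terms, and show that the last entanglement to disappear is that of concerted tunneling. With the published parameters, the hexamer is entangled at every temperature up to 80 K and separable from 145 K upwards. Our method also shows that any Ising model of bounded degree in a weak transverse field stays separable up to an inverse temperature that diverges as $\ln(J/h)$, whereas the known general bounds remain finite.

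## I. Introduction

A proton in a hydrogen bond (H-bond) of ice has two preferred positions and can tunnel between them. An isolated tunneling event breaks the ice rules [1] and leaves two ions behind, so neighbouring protons cannot move independently. Signatures of concerted tunneling have been reported in neutron scattering [2], in scanning tunneling microscopy [3] and in dielectric measurements [4], although a later neutron experiment found none [5]. The effect has also been studied with path integral simulations [6, 7] and lattice models [8, 9].

Pusuluk, Farrow, Deliduman and Vedral [10] asked whether the correlations between tunneling events are quantum or classical. They derived the steady state of a six-proton ring coupled to O–H vibrations and fitted its two parameters to the ice XI/I$_\text{h}$ transition at 58.9–73.4 K. They found neither entanglement nor discord between pairs of sites on different H-bonds, and concluded that the six protons are only classically correlated. Pairwise measures cannot settle this question, however. One has to decide whether the whole state is a mixture of product states.

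The best general results on that problem are high-temperature theorems. Bakshi, Liu, Moitra and Tang [11] proved that Gibbs states of local Hamiltonians are separable above a size-independent temperature, and this was extended in [12, 13]. Kiani [14] found the optimal bound that depends only on the largest coupling and the overlap degree. For the hexamer it requires $\beta J\le 0.061$, or about 1900 K. These bounds on $\beta J$ stay finite as $h\to0$. A scale $\ln(J/h)$ appears in [12], but for mixtures of stabilizer states, which may be entangled.

On the entangled side, the vanishing of negativity in transverse-field Ising models has been studied numerically and perturbatively [15–17]. Hart and Castelnovo [16] noted that it occurs in a chain at the larger energy scale, up to logarithmic factors. Funck *et al.* [17] estimated an onset at $h\propto e^{-\beta dJ}$ on graphs of degree $d$, and left open whether the state is separable at smaller fields.

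Here, we prove matching separability and entanglement bounds for the model of [10] and for its extension to the crystal. The main tool is an explicit decomposition of the imaginary-time path integral into product states.

## II. Model and Methods

Oxygen atoms occupy the vertices of a finite graph, and each edge is an H-bond holding one proton. The two positions of the proton on edge $e$ form a qubit with Pauli operators $X_e,Z_e$. Let $s_{v,e}=\pm Z_e$ equal $+1$ when this proton is next to the oxygen $v$. The Hamiltonian is

$$
H=\frac J2\sum_v Q_v^2-h\sum_e X_e,\qquad Q_v=\sum_{e\ni v}s_{v,e},\qquad J,h>0. \tag{1}
$$

Up to a constant, the first term is a penalty $4J$ for every pair of protons next to the same oxygen, as in [10]. We consider two geometries.

* A **ring** has an even number $N\ge4$ of bonds, and $H=J\sum_j(1-Z_jZ_{j+1})-h\sum_jX_j$.
* A **crystal** is any four-regular graph without cycles shorter than six. Sufficiently large periodic samples of ice I$_\text{h}$ and I$_\text{c}$ are examples.

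We study $\rho=M/\mathrm{tr}\,M$, where $M=e^{-\beta H}$ and $\beta=1/k_BT$. For $N=6$ this is the steady state $\rho^{ice}_\infty$ of [10], with $J=J_z^{(\text{intra})}=10$ meV and $h=2|J_x|=1$ meV. Matrix elements between proton configurations are written $M(s,s')$, and

$$
g=h/J,\quad L=\ln(1/g),\quad y=\beta J,\quad q=e^{-y},\quad \kappa=\cosh\beta h-1 .
$$

### Criteria for quantum correlations

An operator is *separable* if it is a positive mixture of tensor products of positive single-proton operators. A state that is not separable is *entangled*. Following [18], we define

$$
T_S=\sup\{T:\rho\text{ is entangled}\}.
$$

Separability survives projection of some protons onto fixed positions, and it implies that every partial transpose is positive [19].

In a ring, let $\Uparrow,\Downarrow$ be the two configurations obeying the ice rules. The element $M(\Uparrow,\Downarrow)$ is the coherence of concerted tunneling. Let "alt" be either alternating configuration, in which every oxygen is ionized. Transposing every second proton moves $M(\Uparrow,\Downarrow)$ to the position between the two alternating configurations. Positivity of that $2\times2$ block gives a test of the type used in [20]:

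$$
M(\Uparrow,\Downarrow)>M(\mathrm{alt},\mathrm{alt})\quad\Longrightarrow\quad\rho\text{ is entangled}. \tag{2}
$$

The subsystems here are protons, whereas the pairwise measures of [10] refer to single sites. Tracing out one site of an H-bond reveals where its proton is. The reduced state of two sites on different bonds is therefore diagonal for *every* state with one proton per bond, however entangled that state may be.

## III. Implementation of the model

### A. Proton paths in imaginary time

A path is a function $\sigma:[0,\beta]\to\{\pm1\}$ with finitely many jumps. It is *static* if it has none and *moving* otherwise. Let $\mu$ assign the weight $h^n d\tau_1\cdots d\tau_n$ to paths with jumps at $\tau_1<\dots<\tau_n$. For a given initial value, the static path has mass 1. The moving paths with an even number of jumps have mass $\kappa$, and those with an odd number have mass $\sinh\beta h$.

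If $E$ is the diagonal part of $H$, the Dyson series gives the standard representation (see, e.g., [21])

$$
M=\int\prod_e d\mu(\sigma_e)\;e^{-\int_0^\beta E(\sigma(\tau))d\tau}\bigotimes_e|\sigma_e(0)\rangle\langle\sigma_e(\beta)| . \tag{3}
$$

Write $\tilde\sigma(\tau)=\sigma(\beta-\tau)$, and call a function *Hermitian* if $f(\tilde\sigma)=\overline{f(\sigma)}$. Since reflection preserves $\mu$, such a function defines a Hermitian matrix

$$
m[f]=\int d\mu(\sigma)\,f(\sigma)\,|\sigma(0)\rangle\langle\sigma(\beta)| .
$$

Hence $M$ is separable whenever the weight in (3) is a positive mixture of products $\prod_eF_e(\sigma_e)$ with every $m[F_e]\ge0$.

### B. Positivity of a single-proton factor

Let $f_\pm$ be the values of $f$ on the static paths, and let $\|f\|$ be the supremum of $|f|$ on the moving ones. For $\Gamma\ge1$, call a Hermitian $f$ *$\Gamma$-tame* if $f_\pm\ge0$ and

$$
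\|f\|\le\Gamma\sqrt{f_+f_-},\qquad \|f\|\le\Gamma^2\min(f_+,f_-).
$$

The product of a $\Gamma$-tame and a $\Gamma'$-tame function is $\Gamma\Gamma'$-tame. Tameness is unchanged by positive rescaling, by complex conjugation and by $\sigma\to-\sigma$.

**Lemma.** *If $f$ is $\Gamma$-tame and $(3\Gamma^2+\Gamma)\kappa\le1$, then $m[f]\ge0$. In particular, $2\Gamma\beta h\le1$ suffices.*

*Proof.* The diagonal entries are at least $f_\pm-\kappa\|f\|\ge0$. The off-diagonal entries have modulus at most $\|f\|\sinh\beta h$. Since $\sinh^2\beta h=\kappa^2+2\kappa$,

$$
\det m[f]\ge f_+f_--\kappa\|f\|(f_++f_-)-2\kappa\|f\|^2\ge f_+f_-\left[1-(\Gamma^2+\Gamma)\kappa-2\Gamma^2\kappa\right].
$$

The last claim follows from $\kappa\le(\beta h)^2$ for $\beta h\le1$. ∎

## IV. Results

The proofs are given in the Supplementary Material.

### A. Separability on an arbitrary lattice

**Theorem 1.** *Let $H=-\sum_{i<j}J_{ij}Z_iZ_j-\sum_ih_iX_i$, with real coefficients and $J_{ji}=J_{ij}$. Define*

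$$
\gamma(x)=\left(e^{2x}+\sqrt{e^{4x}-1}\right)^{1/2},\qquad \Gamma_i=\prod_{j\ne i}\gamma(\beta|J_{ij}|).
$$

*The Gibbs state is separable if $(3\Gamma_i^2+\Gamma_i)(\cosh\beta h_i-1)\le1$ for every $i$.*

If each spin has at most $d$ neighbours and $|J_{ij}|\le J$, it suffices that

$$
\beta|h_i|\le 2^{-1-d/2}\,e^{-\beta dJ}\quad\text{for all }i. \tag{4}
$$

Thus, at any nonzero temperature, a sufficiently weak field creates no entanglement at all, whatever the system size. This includes temperatures below an ordering or spin-glass transition. The exponent in (4) is the one estimated in [17] for the onset of negativity.

### B. Concerted tunneling in a ring

For $g<1$ and $n\ge1$, let $w_n$ be the unique solution of

$$
2w\cot(2yw)=w^2-1+g^2,\qquad (n-1)\pi<2yw<n\pi. \tag{5}
$$

Define $\lambda_n\in(0,1)$ by $\lambda_n+\lambda_n^{-1}=(1+g^2+w_n^2)/g$. Let $\mathcal K_\pm=\{k\in(-\pi,\pi]:e^{iNk}=\mp1\}$ and

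$$
D(k)=\frac{g^2\sin^2k}{4(1-g\cos k)^2}+e^{-4y(1-g\cos k)} .
$$

**Theorem 2.** *For every ring with $g<1$,*

$$
\frac{M(\Uparrow,\Downarrow)}{M(\Uparrow,\Uparrow)}=\tanh\sum_{n\ge1}\operatorname{artanh}\lambda_n^N,\qquad
\frac{M(\mathrm{alt},\mathrm{alt})}{M(\Uparrow,\Uparrow)}\le\max_\pm\prod_{k\in\mathcal K_\pm}D(k)^{1/2}. \tag{6}
$$

*If the first right-hand side exceeds the second at some temperature, then $\rho$ is entangled at that temperature and at all lower ones.*

**Corollary.** *With $N=6$, $J=10$ meV and $h=1$ meV, the steady state is entangled for $0<T\le80$ K and separable for $T\ge145$ K.*

The classical description of [10] is therefore exact from 145 K upwards, in the sense of full separability. It fails throughout the temperature range of ice XI and the transition window to which the parameters were fitted.

### C. Threshold of a ring

**Theorem 3.** *(a) For $g$ below an absolute constant, every ring is separable if $2\beta J\le L-\ln L-1$ and entangled if $2\beta J\ge L+1$.*

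*(b) Fix $N$ and $\theta>0$, and set*

$$
\Lambda_N=L-\frac1N\ln\frac{b_NL}{2},\qquad b_N=4^{1-N}\binom{2N-2}{N-1}.
$$

*For sufficiently small $g$, the ring is separable if $2\beta J\le\Lambda_N-\theta$ and entangled if $2\beta J\ge\Lambda_N+\theta$. For $|2\beta J-\Lambda_N|\le\theta$, setting the two elements $M(\Uparrow,\Downarrow)$ and $M(\Downarrow,\Uparrow)$ to zero leaves a separable operator.*

For the hexamer, as $h/J\to0$,

$$
\frac{2J}{k_BT_S}=\ln\frac Jh-\frac16\ln\left(\frac{63}{512}\ln\frac Jh\right)+o(1). \tag{7}
$$

The number $b_6=63/256$ agrees with the known sixth-order ring-exchange coefficient [22]. Part (b) shows that the test (2) is asymptotically necessary as well as sufficient. On cooling, concerted tunneling is the first process to entangle the protons. Part (a) shows that the exponent in (4) cannot be improved in general.

### D. Threshold of the crystal

**Theorem 4.** *Every crystal is separable if $\beta h\,e^{5\beta J}\le10^{-8}$. For $g$ below an absolute constant, every crystal is entangled if $(L+4)/5\le\beta J\le L/3-\ln L$. Consequently, for small $g$,*

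$$
L-\ln L-17\le\frac{5J}{k_BT_S}\le L+4 . \tag{8}
$$

Each proton now interacts with six others, so Theorem 1 alone would give the coefficient 6. That value comes from one proton moving among six static neighbours, a process that is not entangling by itself. The true coefficient 5 is attained by two protons moving at the same oxygen.

## V. Future Directions

Three quantitative questions remain. At $g=0.1$ we locate the threshold of the hexamer only between 80 K and 145 K. The constants in Theorem 4 are too crude to give a useful temperature for the crystal at that value of $g$. We also have not treated crystal temperatures below the window of Theorem 4, which do not affect $T_S$.

The theorems concern the Hamiltonian (1), and they establish the presence of entanglement, which may be very weak. In particular, the coefficient 5 involves rare doubly charged defects. A prediction for real ice would need their actual energies, together with the long-range electrostatics.

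## VI. Conclusion

We determined the temperature at which correlated proton tunneling ceases to have a description by product states. For weak tunneling, $k_BT_S\ln(J/h)$ tends to $2J$ in a ring and to $5J$ in the crystal. Nearest-neighbour interactions, which [10] found sufficient to correlate the protons, also suffice to entangle them.

---

# Supplementary Material

## S1. Proof of Theorem 1

Conjugation by $Z_i$ lets us take $h_i\ge0$. Consider one coupling $J_{ij}>0$, put $x=\beta J_{ij}$, and let $\sigma,\sigma'$ be the two paths. A negative coupling is handled by replacing $\sigma'$ with $-\sigma'$.

Draw an even integer $n\ge0$ with probability $x^n/(n!\cosh x)$, and then $n$ independent uniform times in $[0,\beta]$. Set $\chi_0(\sigma)=\prod_{k=1}^n\sigma(\tau_k)$. Define $\chi_1$ in the same way, with odd $n$ and $\sinh x$. Expanding the exponential gives

$$
e^{J_{ij}\int\sigma\sigma'}=\cosh x\;\mathbb E[\chi_0(\sigma)\chi_0(\sigma')]+\sinh x\;\mathbb E[\chi_1(\sigma)\chi_1(\sigma')].
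$$

For $p=0,1$, the function $u_p(\sigma)=\frac12[(1+i)\chi_p(\sigma)+(1-i)\chi_p(\tilde\sigma)]$ is Hermitian and has modulus one. The law of the times is invariant under reflection, so the cross terms cancel on average and

$$
\mathbb E\big[u_p(\sigma)\overline{u_p(\sigma')}\big]=\mathbb E[\chi_p(\sigma)\chi_p(\sigma')].
$$

With an independent uniform sign $\zeta$, put $f=\sqrt{\cosh x}\,u_0+\zeta\sqrt{\sinh x}\,u_1$. Then

$$
e^{J_{ij}\int\sigma\sigma'}=\mathbb E\big[f(\sigma)\overline{f(\sigma')}\big].
$$

The static values $f_\pm=\sqrt{\cosh x}\pm\zeta\sqrt{\sinh x}$ are positive. The ratio of the larger to the smaller is $\gamma(x)^2$, and $|f|$ never exceeds the larger. Thus $f$ is $\gamma(x)$-tame.

Doing this independently for every coupling writes the weight in (3) as $\mathbb E\prod_iF_i(\sigma_i)$, where $F_i$ is $\Gamma_i$-tame. The Lemma, with the field $h_i$ at site $i$, completes the proof. ∎

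## S2. Proof of Theorem 2 and the Corollary

### 1. Free fermions

We use the standard solution of the Ising ring [23], with the domain walls (ionized oxygens) as fermions. In the sector $\prod_jX_j=\pm1$, their number is even and their momenta lie in $\mathcal K_\pm$. Put

$$
z=\cos k,\qquad \xi=2(J-hz),\qquad \epsilon^2=4(J^2+h^2-2Jhz).
$$

On the empty and full states of a pair $(k,-k)$, the operator $H-NJ$ has diagonal entries $-\xi,+\xi$ and off-diagonal entries of modulus $2h|\sin k|$. The unpaired modes $k=0,\pi$ have energies $\mp\xi/2$. Define

$$
\Phi(z)=\cosh\beta\epsilon+\frac\xi\epsilon\sinh\beta\epsilon,\qquad \Psi(z)=\cosh\beta\epsilon-\frac\xi\epsilon\sinh\beta\epsilon .
$$

The states $(|\Uparrow\rangle\pm|\Downarrow\rangle)/\sqrt2$ are empty, and the corresponding combinations of alternating states are full. Their expectations of $e^{-\beta(H-NJ)}$ are, respectively,

$$
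F_\pm=\prod_{k\in\mathcal K_\pm}\Phi(\cos k)^{1/2},\qquad A_\pm=\prod_{k\in\mathcal K_\pm}\Psi(\cos k)^{1/2}.
$$

The two ratios in (6) equal $(F_+-F_-)/(F_++F_-)$ and $(A_++A_-)/(F_++F_-)$. Since $\epsilon\ge\xi>0$,

$$
\frac\Psi\Phi\le\frac{\epsilon-\xi}{\epsilon+\xi}+e^{-2\beta\epsilon}\le D(k).
$$

This proves the inequality in (6).

### 2. The concerted element

The function $\Phi$ is entire in $z$ and has order $1/2$. To locate its zeros, put $u(\tau)=\sinh(\epsilon\tau)/\epsilon$. Then $\Phi=u'(\beta)+\xi u(\beta)$, with $\xi=J(1-g^2)+\epsilon^2/4J$. At a zero, integrating $\bar uu''=\epsilon^2|u|^2$ by parts gives

$$
\epsilon^2\left(\int_0^\beta|u|^2+\frac{|u(\beta)|^2}{4J}\right)=-\int_0^\beta|u'|^2-J(1-g^2)|u(\beta)|^2<0 .
$$

So $\epsilon=2iJw$ with $w>0$, and $\Phi=0$ becomes $\cot(2yw)=(w^2-1+g^2)/2w$. On each interval in (5), the left side falls from $+\infty$ to $-\infty$ while the right side rises. Each interval therefore contains exactly one root, which is simple. The zeros are $z_n=(\lambda_n+\lambda_n^{-1})/2$.

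Hadamard's factorization theorem gives $\Phi(z)=\Phi(0)\prod_n(1-z/z_n)$. Also,

$$
\prod_{k\in\mathcal K_\pm}(z_n-\cos k)=(2\lambda_n)^{-N}(1\pm\lambda_n^N)^2 .
$$

Hence $F_+/F_-=\prod_n(1+\lambda_n^N)/(1-\lambda_n^N)$, which is the identity in (6).

Equation (5) can be written as $2yw=(n-1)\pi+\operatorname{arccot}[(w^2-1+g^2)/2w]$, whose right side decreases with $w$. On cooling, each $w_n$ therefore decreases and each $\lambda_n$ increases, while $D(k)$ decreases. Together with (2), this proves the theorem. ∎

The definition of $\lambda_n$ implies $\lambda_n\le g$, and then

$$
\frac g{1+g^2+w_n^2}\le\lambda_n\le\frac g{1+w_n^2}. \tag{S1}
$$

### 3. The hexamer

Take $g=0.1$. For $T\le80$ K we have $y\ge1.45$, so it suffices to test $y=1.45$. At $w=0.68$ the two sides of (5) are $-0.577$ and $-0.528$, so $w_1<0.68$. By (S1), the first ratio in (6) is at least $\lambda_1^6>9.8\times10^{-8}$.

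The values needed for the second ratio, rounded upwards and in units of $10^{-3}$, are

| $D(\pi/6)$ | $D(\pi/2)$ | $D(5\pi/6)$ | $D(\pi/3)$ | $D(2\pi/3)$ | $\sqrt{D(0)D(\pi)}$ |
|---|---|---|---|---|---|
| 5.76 | 5.53 | 2.37 | 6.13 | 3.97 | 3.03 |

The first three give the product over $\mathcal K_+$, and the last three give the product over $\mathcal K_-$. Both are below $7.6\times10^{-8}$, so the state is entangled.

For $T\ge145$ K we have $y\le0.801$, $\Gamma=\gamma(y)^2<9.83$ and $\kappa<3.22\times10^{-3}$. Thus $(3\Gamma^2+\Gamma)\kappa<0.97$, and Theorem 1 applies. ∎

## S3. Proof of Theorem 3

### 1. Bounds uniform in $N$

If $2y\le L-\ln L-1$, then $\Gamma=\gamma(y)^2\le2e^{2y}$ gives $2\Gamma\beta h\le2/e$. Theorem 1 applies.

At $2y=L+1$, the bound $w_1<\pi/2y$ and (S1) give $\lambda_1^2=g^2(1-o(1))$. Meanwhile $\max_kD(k)\le g^2(\frac14+e^{-2}+o(1))$. Theorem 2 now proves (a).

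### 2. Entanglement for fixed $N$

By (a) and the monotonicity in Theorem 2, we need only consider $L-\ln L-1\le2y\le\Lambda_N+\theta$. All estimates below are uniform in this range, with constants depending on $N$ and $\theta$. As $g\to0$, we have $2y/L\to1$ and $r:=g/q^2\to0$.

There is one $w_n$ in each interval of length $\pi/2y$, so

$$
\sum_n(1+w_n^2)^{-N}=\frac{2y}\pi\int_0^\infty\frac{dw}{(1+w^2)^N}+O(1)=b_Ny+O(1).
$$

Equation (3) gives $1\le M(\Uparrow,\Uparrow)\le\cosh^N\beta h=1+o(1)$. Using (6) and (S1),

$$
M(\Uparrow,\Downarrow)=b_Nyg^N(1+o(1))=q^{2N}e^{N(2y-\Lambda_N)}(1+o(1)). \tag{S2}
$$

Since $D(k)=q^4(1+o(1))$, Theorem 2 gives entanglement at $2y=\Lambda_N+\theta$ and at all lower temperatures.

### 3. The other off-diagonal elements

Let $s\ne s'$ differ on the set $S$. Let $\nu_0$ count the ionized oxygens whose two protons both lie outside $S$. We claim that

$$
M(s,s')=O\big(g^{|S|}q^{2\nu_0}\big)\qquad\text{unless }\{s,s'\}=\{\Uparrow,\Downarrow\}. \tag{S3}
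$$

In (3), each oxygen contributes $e^{-2Jd(\sigma_j,\sigma_{j+1})}\le1$. Here the metric $d$ is the total time for which two paths disagree.

For $j\notin S$, let $\ell_j$ be the time that $\sigma_j$ spends away from $s_j$. Each of the $\nu_0$ oxygens contributes at most $q^2e^{2J(\ell_j+\ell_{j+1})}$. Separating paths with zero, two and more jumps,

$$
\int_{\rm even}d\mu\;e^{4J\ell_j}\le1+\frac{r^2}{16}+O(q^{-4}g^4y^4)\le2 .
$$

For $j\in S$, let $\sigma_\tau$ start at $s_j$ and jump only at $\tau$. Given any $\sigma'$, let $\tau_*$ minimize $d(\sigma_\tau,\sigma')$. The triangle inequality gives $|\tau-\tau_*|\le2d(\sigma_\tau,\sigma')$. Therefore

$$
\int_{\rm odd}d\mu(\sigma)\,e^{-2Jd(\sigma,\sigma')}\le2g+(\sinh\beta h-\beta h)\le3g. \tag{S4}
$$

Suppose that $S$ is not the whole ring. Keep the $\nu_0$ factors above and the factor $(j,j+1)$ for each $j\in S$, and bound the others by 1. Applying (S4) successively along each arc of $S$ gives (S3).

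Suppose instead that $S$ is the whole ring and $s$ is not uniform. Relabel so that $s_{N-1}\ne s_N$, drop the factor $(N,1)$, and apply (S4) to $j=1,\dots,N-2$. The last two paths contribute at most

$$
h^2\iint e^{-2J(\beta-|\tau-\tau'|)}d\tau\,d\tau'+\sinh^2\beta h-(\beta h)^2\le g^2 .
$$

This completes (S3).

### 4. Separable decomposition

Fix $s\ne s'$ as above. For $j\in S$ and $a=\pm1$, put $p_j(a)=\prod_lq^{-as_l}$, where $l$ runs over the neighbours of $j$ outside $S$. Then $p_j(+)p_j(-)=1$. Consider the product vectors

$$
\bigotimes_{j\in S}\Big(\sqrt{p_j(s_j)}\,|s_j\rangle+e^{i\phi_j}\sqrt{p_j(s'_j)}\,|s'_j\rangle\Big)\otimes\bigotimes_{l\notin S}|s_l\rangle .
$$

Average their projectors over uniform phases subject to $\sum_j\phi_j=0 \pmod{2\pi}$, a device familiar from GHZ-type states [20]. The result is the separable operator

$$
B_{ss'}=|s\rangle\langle s'|+|s'\rangle\langle s|+\sum_u\prod_{j\in S}p_j(u_j)\,|u\rangle\langle u|,
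$$

where $u$ runs over the configurations that agree with $s$ outside $S$.

Now bound $M(u,u)$ from below by its static paths. An oxygen with both protons in $S$ has weight at least $q^2$. An oxygen between $j\in S$ and $l\notin S$ has weight $q^{1-u_js_l}$. Hence

$$
M(u,u)\ge q^{2\nu_0+2|S|}\prod_{j\in S}p_j(u_j).
$$

Subtract $M(s,s')B_{ss'}$ from $M$ for every unordered pair. What remains is diagonal. By (S3), the fraction removed from any diagonal entry is at most

$$
q^{-2N}M(\Uparrow,\Downarrow)+O(r).
$$

By (S2), this is below 1 when $2y\le\Lambda_N-\theta$, so $M$ is then separable. If the concerted elements are set to zero, the fraction is $O(r)$ throughout the range. ∎

## S4. Proof of Theorem 4: separability

### 1. Weight of one oxygen

Orient the four paths at an oxygen so that $+1$ means "near". With a standard Brownian motion $B$, the weight of this oxygen is the Gaussian average

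$$
W=e^{-\frac J2\int(\sigma_1+\dots+\sigma_4)^2}=\mathbb E\prod_{k=1}^4\varphi(\sigma_k),\qquad \varphi(\sigma)=e^{i\sqrt J\int\sigma\,dB}.
$$

Write $\varphi=\varphi_0+i\varphi_1$, where

$$
\varphi_0(\sigma)=\tfrac12\big[\varphi(\sigma)+\overline{\varphi(\tilde\sigma)}\big],\qquad \varphi_1(\sigma)=\tfrac1{2i}\big[\varphi(\sigma)-\overline{\varphi(\tilde\sigma)}\big].
$$

Both functions are Hermitian and bounded by 1. Since $W$ is real and invariant under simultaneous reflection, the terms with an odd number of factors $\varphi_1$ sum to zero. Eight terms remain, with coefficients $\pm1$.

Classify the histories at this oxygen by the set $A$ of moving protons and the static values $t$ of the others. Absorb the sign and the real static factors into one moving factor. On each class with $A\ne\emptyset$, this gives

$$
W=8\,\mathbb E\prod_{k\in A}u_k(\sigma_k),
$$

where the $u_k$ are random Hermitian functions with $|u_k|\le1$. We set them to zero on static paths.

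Let $Q_t=\sum_{k\notin A}t_k$. There are 57 *regular* classes, for which $A\neq\emptyset$ and $|Q_t|\le|A|$. The other 8 classes with $A\ne\emptyset$ are *exceptional*: one proton moves, and the other three have equal static values.

### 2. Regular classes

Choose $c_k\in\{0,\operatorname{sgn}Q_t\}$ with $\sum_{k\in A}c_k=Q_t$, and let $a=1/2500$. Let $d_k$ vanish on moving paths and equal $aq^{2+2c_ks}$ on the static path $s$. Take uniform random signs $\zeta_k$ subject to $\prod_{k\in A}\zeta_k=1$. Then

$$
8\,\mathbb E\prod_{k\in A}(d_k+\zeta_ku_k)=8\,\mathbb E\prod_{k\in A}u_k+8\prod_{k\in A}d_k . \tag{S5}
$$

Multiply (S5) by the indicator functions of the static paths $t_k$, which are 1-tame. The left side becomes a positive mixture of products of $(a^{-1}q^{-2})$-tame functions. The right side is the weight of the class, plus an extra weight on fully static histories.

On a static history with total $Q=Q_t+\sum_As_k$, we have

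$$
|Q|\le\sum_{k\in A}|s_k+c_k|=\sum_{k\in A}(1+c_ks_k).
$$

The extra weight from all regular classes is thus at most $456\,aq^{2|Q|}\le q^{2|Q|}/5$. The true static weights are $1,q^2,q^8$ for $|Q|=0,2,4$, and we subtract the extra weight from them. This borrowing of diagonal weight is analogous to the shifts by the identity in [14].

### 3. Exceptional classes

Consider $t=(+,+,+)$; the opposite case is symmetric. On moving paths, $W=q^5e^{-3J\int\sigma}$.

Assign to this class all the remaining weight of the static history $(-,+,+,+)$, which no other exceptional class uses. Also assign to it the weight $q^8/5$ from $(+,+,+,+)$. Four classes share that history, and at least $4q^8/5$ is available. The class then contributes three indicators times $q^5f(\sigma)$, where

$$
f=e^{-3J\int\sigma}\ \text{ on moving paths},\qquad f_-=(1-\alpha)q^{-3},\qquad f_+=q^3/5,
$$

and $0\le\alpha\le q^2/5$. This *exceptional factor* is $3q^{-3}$-tame. Any static weight still left is a positive combination of products of indicators.

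### 4. Positivity

Insert this decomposition at every oxygen in (3). In each term, every proton receives a product $F$ of two factors, one from each end of its bond.

If at most one factor is exceptional, $F$ is $(a^{-2}q^{-5})$-tame. The same holds for two exceptional factors whose exponents cancel, since then $F=1$ on moving paths and $F_\pm\ge4/25$. In these cases the Lemma applies, because $\beta h\le10^{-8}q^5$.

In the remaining case, up to rescaling and $\sigma\to-\sigma$, we have $F=e^{6J\int\sigma}$ on moving paths. The static values are $F_+=(1-\alpha')q^{-6}$ and $F_-=q^6/25$, with $0\le\alpha'\le2q^2/5$. Therefore

$$
m[F]=P-\operatorname{diag}\left(\alpha'q^{-6},\tfrac{24}{25}q^6\right),\qquad P=e^{\beta(6JZ+hX)} .
$$

Here $\det P=1$, and (3) gives $P_{++}\le q^{-6}(1+\kappa)$ and $P_{--}\le q^6+\kappa q^{-6}$. The diagonal of $m[F]$ is positive, and

$$
\det m[F]\ge\frac{1-\alpha'}{25}-\kappa(1+\alpha'q^{-12})\ge\frac3{125}-2\kappa q^{-10}>0 .
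$$

Thus every $m[F]$ is positive semidefinite, and $M$ is separable. ∎

## S5. Proof of Theorem 4: entanglement

Throughout, $g\to0$ with $(L+4)/5\le y\le L/3-\ln L$. All estimates are uniform in this range and independent of the crystal.

### 1. Reduction to two protons

Choose protons 1 and 2 on bonds $vv_1$ and $vv_2$. Label a position 1 if it is near $v$ and 0 otherwise. Since there are no cycles shorter than six, the oxygens $v,v_1,v_2$ have eight distinct further neighbours, no two of which are adjacent. Call these the outer oxygens.

Fix a configuration $t$ of all other protons with the following properties.

* The other two protons at $v$ are near $v$.
* The other three protons at each $v_i$ are far from $v_i$.
* Every outer oxygen has $Q=0$. This can be arranged with its three remaining bonds.

Up to a constant, the two protons then have the Hamiltonian

$$
H_2=\operatorname{diag}(0,8J,8J,20J)-h(X_1+X_2)
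$$

in the basis $00,01,10,11$. Let $G=e^{-\beta H_2}$.

Apply (3) to $M(st,s't)$. The histories in which all 32 protons at the outer oxygens are static contribute $\mathcal Z\,G(s,s')$, where $\mathcal Z>0$ does not depend on $s,s'$.

In any other history, replace the moving paths among these 32 by static ones. This brings the weight of each outer oxygen to its maximum, 1. At the other end of a bond, each replacement changes the energy by at most $6J$ at any instant. Hence $\hat G(s,s')=M(st,s't)/\mathcal Z$ satisfies, entry by entry,

$$
G\le\hat G\le(1+\eta)G,\qquad \eta=(1+\kappa q^{-6})^{32}-1=O(y^2g^2q^{-6})=o(1). \tag{S6}
$$

It suffices to show that the partial transpose $\hat G^{\rm PT}$ is not positive.

### 2. Partial transpose of $G$

Since $G$ is real and symmetric, $G^{\rm PT}=G+\delta\Sigma$, where

$$
\Sigma=|00\rangle\langle11|+|11\rangle\langle00|-|01\rangle\langle10|-|10\rangle\langle01|,\qquad\delta=-\tfrac12\operatorname{tr}(\Sigma G).
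$$

The eigenvalues of $G$ are $1,q^8,q^8,q^{20}$, each up to a factor $1+O(yg^2)$. The normalized lowest and highest eigenvectors of $H_2$ are

$$
\psi_0=|00\rangle+\frac g8(|01\rangle+|10\rangle)+\frac{g^2}{80}|11\rangle,\qquad
\psi_3=|11\rangle-\frac g{12}(|01\rangle+|10\rangle)+\frac{g^2}{120}|00\rangle,
$$

with relative errors $O(g^2)$ in each coefficient. To the same accuracy,

$$
\langle\psi_0|\Sigma|\psi_0\rangle=-\frac{g^2}{160},\qquad\langle\psi_3|\Sigma|\psi_3\rangle=\frac{g^2}{360},\qquad\langle\psi_0|\Sigma|\psi_3\rangle=1 .
$$

The two middle eigenvectors are antisymmetric and symmetric under exchange. They have $\langle\Sigma\rangle=1$ and $-1+O(g^2)$, so together they contribute $O(yg^2q^8)$ to $\delta$. Thus $\delta=g^2/320+o(g^2)$.

For the test vector $\phi=\psi_3-\delta\psi_0$, we obtain

$$
\langle\phi|G^{\rm PT}|\phi\rangle=q^{20}+\delta^2+\delta\Big(\frac{g^2}{360}-2\delta\Big)+o(g^4)=q^{20}-\frac{g^4}{960^2}+o(g^4). \tag{S7}
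$$

Since $q^{20}\le e^{-16}g^4$ and $e^{-16}<960^{-2}$, this is at most $-cg^4$ for an absolute constant $c>0$.

### 3. Effect of the surrounding crystal

Let $\phi'$ be the entrywise absolute value of $\phi$. Its components are $O(g^2),O(g),O(g),O(1)$. Its overlaps with the four eigenvectors, from lowest to highest energy, have the same orders.

Partial transposition permutes entries, so (S6) gives

$$
\big|\langle\phi|(\hat G-G)^{\rm PT}|\phi\rangle\big|\le\eta\,\langle\phi'|G+\delta\Sigma|\phi'\rangle=\eta\,O(g^4+g^2q^8).
$$

This is $o(g^4)$, because $\eta\to0$ and $\eta g^2q^8=O(y^2q^2g^4)$. By (S7), $\hat G^{\rm PT}$ is not positive, and $\rho$ is entangled.

Finally, $5y\le L-\ln L-17$ implies $\beta he^{5y}\le e^{-17}/5<10^{-8}$. Together with S4, this gives (8). ∎
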